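# On the Stochastic Singular Cucker–Smale Model: Mean-Field Limit for All Integrable Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the kinetic Cucker–Smale (C-S) equation from the particle system, without cutoff, for every locally integrable communication weight in dimension $d\ge2$. The agents start from independent data and may share a multiplicative noise. Each also carries an individual noise that vanishes as $N\to\infty$. For $\psi(x)=|x|^{-\alpha}$ and individual noise on the positions, we prove propagation of chaos with an algebraic rate for all $\alpha<d$, as long as the kinetic solution stays regular. This range is optimal. If the individual noise acts on the velocities only, we reach $1<\alpha<d-\frac12$. The best earlier range, with or without velocity noise, was $\alpha<\frac d2$.

## 1. Introduction

The C-S model [9] describes agents that steer towards the velocities of their neighbours. A weight that is singular at the origin makes close neighbours dominant, and for $\psi(x)=|x|^{-\alpha}$ with $\alpha\ge1$ it prevents collisions [5]. Huang and Zhang [17] combined such weights with a common multiplicative noise and studied well-posedness, collision-avoidance and flocking for a fixed number $N$ of agents. We study the limit $N\to\infty$. For $d\ge2$ and $i=1,\dots,N$, consider

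$$
\left\{\begin{aligned}
dx_i&=v_i\,dt+\sqrt{2\varepsilon}\,dB_i,\\
dv_i&=\frac1N\sum_{j\ne i}\psi(x_i-x_j)(v_j-v_i)\,dt+D(t)v_i\,dW+\sqrt{2\sigma}\,dB_i'.
\end{aligned}\right.\tag{1.1}
$$

Here $W$ is a scalar Brownian motion, $B_i$ and $B_i'$ are $d$-dimensional Brownian motions, and $D$ is a continuous function, possibly zero. The initial states have a common density $f_0$. They and all the Brownian motions are independent. For $\varepsilon=\sigma=0$ these are the equations of [17], and the term with $\sigma$ is the noise of [14].

We let $\varepsilon=\varepsilon_N$ and $\sigma=\sigma_N$ tend to zero. The expected limit is

$$
df+\big[v\cdot\nabla_xf+\nabla_v\cdot(F[f]f)\big]dt+D\,\nabla_v\cdot(vf)\,dW=\tfrac12D^2\,\nabla_v^2:(v\otimes v\,f)\,dt,\tag{1.2}
$$

where

$$
F[f](x,v)=\iint\psi(x-y)(v'-v)f(y,v')\,dy\,dv'.
$$

For $D\equiv0$ this is the kinetic C-S equation of [16]. The force makes sense for general bounded densities exactly when $\psi$ is locally integrable, which for power laws means $\alpha<d$.

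For regular weights the limit is well understood: see [15] without noise, [2] for individual noise, and [7, 13] for common noise. For singular weights, Mucha and Peszek [20] treated $\alpha<\frac12$. On the line, Choi and Zhang [8] reached $\alpha<1$, and Salem [23] considered velocity noise and small $\alpha$. Peszek and Poyato [22] treated a special matrix-valued weight. To our knowledge, the widest range for scalar weights and general kinetic data is that of Bresch, Duerinckx and Jabin [3]. Their duality method covers $\psi\in L^2_{\rm loc}$, that is $\alpha<\frac d2$, with or without velocity noise. In the plane this leaves out every collision-avoiding power law, and in space it leaves out the Coulomb exponent $\alpha=2$. At the other end, Fabisiak and Peszek [11] showed that $\alpha\ge d$ forces monokineticity.

For forces depending only on positions there has been much recent progress beyond square integrability [10, 12, 21, 25]. Such forces preserve phase volume. Alignment contracts it at the singular rate $\frac dN\sum_{i\ne j}\psi(x_i-x_j)$, and close agents can form long-lived clusters. This leaves three questions.

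- Does (1.2) describe large flocks throughout the gap $\frac d2\le\alpha<d$?
- How much individual noise is enough, and on which variable must it act?
- Is local integrability the true threshold?

Our answers are as follows. First, Theorem 5.1 derives (1.2) for every locally integrable weight. For $\psi=|x|^{-\alpha}$ with $\frac d2<\alpha<d$ and $\sigma=0$, it bounds the distance between an agent and its kinetic characteristic by

$$
C\Big(\sqrt\varepsilon+\frac{N^{-(1-\alpha/d)}}{\sqrt\varepsilon}\Big).
$$

Second, Theorem 5.2 shows that vanishing velocity noise alone suffices for $1<\alpha<d-\frac12$. Third, Proposition 5.5 shows that no limit with a continuous phase-space density exists when $\alpha\ge d$. Both theorems are new also for $D\equiv0$. Unlike [3], they need some individual noise, and we do not settle the case $\varepsilon=\sigma=0$.

The proof compares (1.1) with a *cavity system*, in which the first agent feels the others but does not act on them. Removing the influence of finitely many particles by a Girsanov transform is an idea of Jabir, Talay and Tomašević [18]; see also [24]. Applied directly, it requires the force to be square integrable along trajectories. We use a feature of alignment instead: once the positions are prescribed, the velocities solve a *linear contractive* system. We therefore give both systems the same positions and absorb the small difference of velocities into the position noise. Only the time integral of the force enters, and no information on clusters is needed. A second argument turns this one-agent comparison into a linear Gronwall inequality for the $L^1$ error of the force field.

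Section 2 contains preliminaries, and Section 3 proves global well-posedness of (1.1). Section 4 treats the cavity system. Section 5 proves the mean-field limit and its sharpness, and Section 6 lists what remains open.

We write $\|v\|_p=(\sum_i|v_i|^p)^{1/p}$, and $\mathbf E^W$ for conditional expectation given $W$. For a function $\varphi$ on $\mathbb R^d$, we put $|\varphi|_p=\sup_y\|\varphi\|_{L^p(B(y,1))}$.

## 2. Preliminary

### 2.1. Formulation of the model

We use two assumptions on the weight.

**(H1)** $\psi\ge0$ is even and smooth on $\mathbb R^d\setminus\{0\}$, and it is bounded with all its derivatives on $\{|x|\ge1\}$.

**(H2)** $\psi$ is integrable near the origin.

Define the graph Laplacian and the exponential martingale by

$$
(L(x)v)_i=\frac1N\sum_{j\ne i}\psi(x_i-x_j)(v_i-v_j),\qquad
\mathcal E(t)=\exp\Big(\int_0^tD\,dW-\frac12\int_0^tD^2ds\Big).
$$

The usual substitution $v_i=\mathcal Ew_i$ (compare [1, 17]) turns (1.1) into

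$$
dx=\mathcal Ew\,dt+\sqrt{2\varepsilon}\,dB,\qquad
dw=-L(x)w\,dt+\sqrt{2\sigma}\,\mathcal E^{-1}dB'.\tag{2.1}
$$

Likewise, $f(t,x,v)=\mathcal E^{-d}g(t,x,v/\mathcal E)$ turns (1.2) into

$$
\partial_tg+\mathcal Ew\cdot\nabla_xg+\nabla_w\cdot(F[g]g)=0,\qquad g_0=f_0.\tag{2.2}
$$

We take (2.2) as the meaning of (1.2). Given $W$, the factor $\mathcal E$ is a fixed positive continuous function. We write

$$
F[g]=m-aw,\qquad (a,m)(t,x)=\iint\psi(x-y)(1,w)\,g_t(y,w)\,dy\,dw.
$$

### 2.2. Definition of the fluctuation scale

**Definition 2.1.** Under (H1)–(H2), set

$$
\omega_N=\inf_{M\ge1}\Big\{\frac MN+|(\psi-M)_+|_1+\frac{1+|\psi\wedge M|_2}{\sqrt N}\Big\}.
$$

Clearly $\omega_N\ge N^{-1/2}$. Taking $M=\sqrt N$ and using $|\psi\wedge M|_2^2\le M|\psi|_1$ gives $\omega_N\to0$. For $\psi=|x|^{-\alpha}$, taking $M=N^{\alpha/d}$ gives

$$
\omega_N\le C\begin{cases}N^{-1/2},&\alpha<d/2,\\ (N^{-1}\log N)^{1/2},&\alpha=d/2,\\ N^{-(1-\alpha/d)},&d/2<\alpha<d.\end{cases}\tag{2.3}
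$$

Fix $M$ for which the expression in braces is at most $2\omega_N$, and put $\psi^\flat=\psi\wedge M$ and $\psi^\sharp=\psi-\psi^\flat$.

**Lemma 2.2.** *For each ball $\Lambda$ there is a constant $C$ such that, for all $N$ and all $y,y'\in\mathbb R^d$,*

$$
\int_\Lambda\psi(x-y)\,dx\le C,\qquad\int_\Lambda\psi^\sharp(x-y)\,dx\le C\omega_N,\tag{2.4}
$$

$$
\int_\Lambda\psi(x-y)\big(1+\psi^\flat(x-y')\big)dx\le CN\omega_N^2.\tag{2.5}
$$

*Proof.* Covering $\Lambda$ by unit balls gives (2.4). It also bounds the left side of (2.5) by $C(|\psi|_1+|\psi^\flat|_2^2+M|\psi^\sharp|_1)$. Each of these terms is at most $CN\omega_N^2$. ∎

### 2.3. A priori results

From now on, $f_0\in W^{2,\infty}(\mathbb R^{2d})$ is a probability density supported in $\{|x|\le R_0,\ |w|\le R\}$. The next result is standard in kind; see [4, 6] for the deterministic local theory.

**Proposition 2.3.** *Assume (H1)–(H2). For every positive continuous $\mathcal E$, equation (2.2) has a unique maximal compactly supported solution $g\in L^\infty_{\rm loc}([0,T^*);W^{2,\infty})$, with $T^*>0$. It is transported by its characteristics, and*

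$$
\operatorname{supp}g_t\subset\Big\{|x|\le R_0+R\int_0^t\mathcal E\,ds,\ \ |w|\le R\Big\}.\tag{2.6}
$$

*Proof.* Put $g^0=f_0$, and let $g^{k+1}$ solve

$$
\partial_tg^{k+1}+\mathcal Ew\cdot\nabla_xg^{k+1}+(m^k-a^kw)\cdot\nabla_wg^{k+1}=d\,a^kg^{k+1},\qquad g_0^{k+1}=f_0,
$$

where $(a^k,m^k)$ is the field of $g^k$. If $g^k$ satisfies (2.6), then $|m^k|\le Ra^k$. The ball $|w|\le R$ is therefore invariant, and $g^{k+1}$ satisfies (2.6) too.

By (2.4), $\|(a^k,m^k)\|_{W^{j,\infty}}\le C\|g^k\|_{W^{j,\infty}}$ for $j\le2$. Differentiating the equation twice and integrating along characteristics gives

$$
\|g_t^{k+1}\|_{W^{2,\infty}}\le C\|f_0\|_{W^{2,\infty}}\exp\Big(C\int_0^t\big(1+\|g_s^k\|_{W^{2,\infty}}\big)ds\Big).
$$

So the iterates are bounded in $W^{2,\infty}$ on a short time interval. On that interval, subtracting consecutive equations yields

$$
\|g_t^{k+1}-g_t^k\|_\infty\le C\int_0^t\|g_s^k-g_s^{k-1}\|_\infty\,ds.
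$$

This gives convergence, and the same estimate gives uniqueness. Restarting the construction produces the maximal solution. ∎

Let $(\bar x_i,\bar w_i)$ be the characteristic of (2.2) starting from $(x_i(0),v_i(0))$, and put $\bar v_i=\mathcal E\bar w_i$. Given $W$, the pairs $(\bar x_i(t),\bar v_i(t))$ are independent with density $f_t$.

## 3. Well-posedness and collision-avoidance

Let $\theta$ be smooth and even, with $0\le\theta\le1$, $\theta=0$ near the origin and $\theta=1$ on $\{|x|\ge1\}$. Put $\psi_n(x)=\theta(nx)\psi(x)$. With $\psi_n$ in place of $\psi$, system (1.1) has locally Lipschitz coefficients of linear growth, and hence a unique global strong solution.

As in [17], these solutions agree up to the times $\tau_n=\inf\{t:\min_{i\ne j}|x_i-x_j|\le1/n\}$. They define the unique solution of (1.1) before $\tau^*=\lim_n\tau_n$. The initial positions are almost surely distinct, so $\tau^*>0$.

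**Theorem 3.1 (Collision-avoidance and global existence).** *Assume either that $\varepsilon>0$ and (H1) holds, or that $\varepsilon=0$ and $\psi=|x|^{-\alpha}$ with $\alpha>1$. Then $\tau^*=\infty$ almost surely, for every $\sigma\ge0$.*

*Proof.* Fix $T>0$. We show that $\mathbf P(\tau^*\le T)=0$.

• (Step 1). Since $\langle v,Lv\rangle\ge0$, the process $e^{-Ct}(1+\|v\|_2^2)$, stopped at $\tau_n\wedge T$, is a nonnegative local supermartingale for some $C$ independent of $n$. The maximal inequality gives $\sup_{t<\tau^*\wedge T}\|v\|_2<\infty$ almost surely. Thus on $\{\tau^*\le T\}$ the positions have limits at $\tau^*$, and at least two of these limits coincide.

• (Step 2). Let $\varepsilon>0$. Switch off the drift of $x$ at $\tau^*$ or when $\|v\|_2$ reaches a level $K$, whichever comes first. By Girsanov's theorem, the resulting positions have on $[0,T]$ a law equivalent to that of independent Brownian motions. These do not meet, since $d\ge2$. Letting $K\to\infty$ proves this case.

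• (Step 3). Let $\varepsilon=0$. Put $\Psi(r)=r^{2-\alpha}/(2-\alpha)$, or $\Psi(r)=\log r$ if $\alpha=2$. For an index set $I$ with at least two elements, let $x_I,v_I$ be the averages over $I$, and define

$$
X^2=\sum_{i\in I}|x_i-x_I|^2,\qquad
\mathcal V=\sum_{i\in I}(x_i-x_I)\cdot v_i+\frac1N\sum_{\substack{i,j\in I\\ i<j}}\Psi(|x_i-x_j|).
$$

The interactions inside $I$ cancel in $d\mathcal V$, leaving

$$
\begin{aligned}
d\mathcal V={}&\sum_{i\in I}|v_i-v_I|^2dt+\frac1N\sum_{i\in I,\,j\notin I}\psi(x_i-x_j)(x_i-x_I)\cdot(v_j-v_i)\,dt\\
&+\sum_{i\in I}(x_i-x_I)\cdot\big(Dv_i\,dW+\sqrt{2\sigma}\,dB_i'\big).
\end{aligned}\tag{3.1}
$$

If $\alpha\ge2$, take $I=\{1,\dots,N\}$. By Step 1 and (3.1), $\mathcal V$ is almost surely bounded below before $\tau^*\wedge T$. A collision would force $\mathcal V\to-\infty$, so none occurs.

Now let $1<\alpha<2$. Fix $I$, a rational $s\ge0$ and an integer $K$. On $\{s<\tau^*\}$, let $\tau$ be the first time in $[s,\tau^*)$ at which one of the following occurs: $\mathcal V\le X$, or $\|v\|_2\ge K$, or an agent in $I$ is within $1/K$ of an agent outside $I$. Put $\tau=\tau^*$ if there is no such time.

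On $[s,\tau\wedge T)$, the drift in (3.1) is at least $-C\mathcal V$ and the rate of quadratic variation is at most $C\mathcal V^2$. By Itô's formula, $\log\mathcal V$ is almost surely bounded below on this interval.

On $\{\tau^*\le T\}$, choose for $I$ a maximal colliding group. Then $X\to0$ and $\mathcal V\to0$ as $t\uparrow\tau^*$. Moreover $\mathcal V\ge cX^{2-\alpha}-X\|v\|_2$, so $\mathcal V/X\to\infty$. Hence $\tau=\tau^*$ for some $s$ and $K$, which contradicts the lower bound on $\log\mathcal V$. There are only countably many triples $(I,s,K)$, so $\mathbf P(\tau^*\le T)=0$. ∎

## 4. The cavity system

In this section and in the proofs of Theorems 5.1 and 5.2, we assume (H1)–(H2), $N\ge3$ and $0\le\sigma\le(\log N)^{-2}$. We distinguish two cases.

**Case I:** $0<\varepsilon\le1$. Put

$$
\eta=\frac{\omega_N}{(\varepsilon(\varepsilon+\sigma))^{1/4}}.\tag{4.1}
$$

**Case II:** $\varepsilon=0$, $\sigma>0$ and $\psi=|x|^{-\alpha}$ with $\alpha<d-\frac12$. Put

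$$
\eta=\begin{cases}\Big(\dfrac{\log N}{N\sigma}\Big)^{1/2},&\alpha\le\dfrac d2,\\[3mm]
\Big(\sigma N^{\frac{2d-1-2\alpha}{d-1}}\Big)^{-\frac{d-1}{2\alpha+d-2}},&\alpha>\dfrac d2.\end{cases}\tag{4.2}
$$

Fix a path of $W$ and a time $T<T^*$, and write $\omega=\omega_N$. We work with the weight $\psi_n$, where $n$ is so large that $|\psi-\psi_n|_1\le\omega$. The matrix $L$ is now built from $\psi_n$. The notation $A\lesssim A'$ means $A\le CA'$, where $C$ may depend on $d,\psi,T,\mathcal E$ and $g$, but not on $N,n,\varepsilon,\sigma$ or $t\le T$.

### 4.1. A passive agent

Under a probability $\mathbf Q$, take initial states and Brownian motions as in Section 1, generating a filtration $(\mathcal F_t)$. For all $j=1,\dots,N$, solve

$$
dx_j=\mathcal Eu_j\,dt+\sqrt{2\varepsilon}\,dB_j,\qquad
du_j=F^\circ(t,x_j,u_j)\,dt+\sqrt{2\sigma}\,\mathcal E^{-1}dB_j',\tag{4.3}
$$

where

$$
F^\circ=m^\circ-a^\circ u,\qquad(a^\circ,m^\circ)(t,x)=\frac1N\sum_{k\ge2}\psi_n(x-x_k)(1,u_k).
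$$

Agents $2,\dots,N$ form an autonomous system. It is measurable with respect to the $\sigma$-algebra $\mathcal G$ generated by their own initial states and noises. The initial state and noises of agent 1 are independent of $\mathcal G$.

Let $\Lambda$ be the open ball centred at $0$ with radius $R_0+(R+2)\int_0^T\mathcal E\,ds+2$. Let $\pi$ be the projection onto $\{|w|\le R+2\}$. Define

$$
k_x(y,w)=\psi(x-y)(1,\pi w),\qquad G(t,x)=\int k_x\,g_t=(a,m)(t,x),
$$

$$
Y^\circ(t,x)=\frac1N\sum_{j\ge2}k_x(x_j,u_j)-G(t,x),\qquad
q(t)=\mathbf E_{\mathbf Q}\int_\Lambda|Y^\circ(t,x)|\,dx.
$$

By (2.4), $\int_\Lambda|Y^\circ|\,dx\lesssim1$ for every configuration. We shall estimate all errors by

$$
\Delta(t)=\varepsilon+\sigma+\omega+\int_0^tq(s)\,ds.
$$

Let $\vartheta$ be the first time at which $\max_{j\ge2}|u_j|\ge R+1$. For $t<\vartheta$,

$$
\int_\Lambda\big(|a^\circ-a|+|m^\circ-m|\big)dx\lesssim\int_\Lambda|Y^\circ|\,dx+\omega.\tag{4.4}
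$$

Put $A=1+\int_0^T\|a(s)\|_\infty ds$. Let $\zeta$ be the first time $t\le T$ at which one of the following holds, with $\zeta=\infty$ if there is none:

$$
t=\vartheta,\qquad|u_1|\ge R+2,\qquad x_1\notin\Lambda,\qquad\int_0^ta^\circ(s,x_1(s))\,ds\ge A.
$$

**Lemma 4.1.** *Let $t\le T$. The functions $\varphi$ below may be random, provided they are $\mathcal G$-measurable.*

*(i) If $\varphi\ge0$, then $\mathbf E_{\mathbf Q}[\varphi(x_1(t));\,t<\zeta]\lesssim\mathbf E_{\mathbf Q}\int_\Lambda\varphi\,dx$.*

*(ii) $\mathbf Q(\zeta\le t)\lesssim\Delta(t)$.*

*(iii) If $|\varphi|\le1$, then $\big|\mathbf E_{\mathbf Q}\big[\varphi(x_1(t),u_1(t))-\int\varphi g_t\big]\big|\lesssim\Delta(t)$.*

*Proof.* • (Step 1). Condition on $\mathcal G$, $B_1$ and $B_1'$. The map from the initial state of agent 1 to its state at time $t$ is a diffeomorphism with Jacobian

$$
\exp\Big(-d\int_0^ta^\circ(s,x_1(s))\,ds\Big).
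$$

On $\{t<\zeta\}$ the Jacobian is at least $e^{-dA}$, and the final state lies in $\Lambda\times\{|u|<R+2\}$. Since $f_0$ is bounded, a change of variables proves (i).

• (Step 2). We first show that

$$
\mathbf Q(\vartheta\le T)\lesssim1/N.\tag{4.5}
$$

Put $\langle u\rangle=(1+|u|^2)^{1/2}$ and $c_R=\sqrt{1+(R+1)^2}-\sqrt{1+R^2}$. Let $\chi(u)=e^{\kappa\langle u\rangle}$ with $\kappa=2c_R^{-1}\log N$. The function $\chi$ is convex and its Laplacian is at most $C\kappa^2\chi$. By symmetry and convexity, alignment does not increase $\sum_{j\ge2}\chi(u_j)$. Hence $e^{-C\sigma\kappa^2t}\sum_{j\ge2}\chi(u_j)$ is a nonnegative local supermartingale, and

$$
\mathbf Q(\vartheta\le T)\le Ne^{C\sigma\kappa^2T-c_R\kappa}.
$$

This proves (4.5), because $\sigma\kappa^2\lesssim1$.

Before $\vartheta$, we have $u\cdot F^\circ\le0$ whenever $|u|\ge R+1$. Itô's formula for $(|u_1|-R-1)_+^3$ shows that $|u_1|$ reaches $R+2$ before $\vartheta\wedge T$ with probability $\lesssim\sigma$. While $|u_1|\le R+2$, an exit from $\Lambda$ requires $\sqrt{2\varepsilon}\sup_{s\le T}|B_1|\ge2$, which has probability $\lesssim\varepsilon$.

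Finally, $a^\circ\le a+|Y^\circ|$ because $\psi_n\le\psi$. If $\zeta\le t$ is caused by the last stopping condition, then

$$
\int_0^t|Y^\circ(s,x_1(s))|\mathbf 1_{\{s<\zeta\}}ds\ge1.
$$

By (i), this has probability $\lesssim\int_0^tq$. Since $1/N\le\omega$, we obtain (ii).

• (Step 3). Let $h_t$ be the conditional law of $(x_1(t),u_1(t))$ given $\mathcal G$. It solves the linear Fokker–Planck equation associated with (4.3). The function $g$ solves the same equation with the source

$$
\mathcal R=\nabla_w\cdot\big((F^\circ-F[g])g\big)-\varepsilon\Delta_xg-\sigma\mathcal E^{-2}\Delta_wg.
$$

For a test function $\varphi\in C_c^\infty$, let $U$ solve the backward Kolmogorov equation with $U(t)=\varphi$. This solution is classical, since the drift is affine in $u$ with smooth bounded coefficients, and $|U|\le\sup|\varphi|$. As $h_0=g_0$,

$$
\int\varphi\,(g_t-h_t)=\int_0^t\!\!\int U\mathcal R,\qquad\text{so}\qquad\|g_t-h_t\|_{TV}\le\int_0^t\|\mathcal R(s)\|_{L^1}ds.
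$$

On $\{\vartheta>T\}$, (2.6) and (4.4) give $\|\mathcal R\|_{L^1}\lesssim\int_\Lambda|Y^\circ|\,dx+\omega+\varepsilon+\sigma$. Taking expectations and using (4.5) proves (iii). ∎

### 4.2. Restoring the influence of the passive agent

The force omitted in (4.3) is

$$
S_1=0,\qquad S_j=\frac1N\psi_n(x_j-x_1)(u_1-u_j)\quad(j\ge2).
$$

In other words, the drift of $u$ is $-L(x)u-S$. Keeping the positions unchanged, we define new velocities $w=u+\xi$ by

$$
\dot\xi=-L(x)\xi+S-c,\qquad\xi(0)=0.\tag{4.6}
$$

In Case I we take $c=\beta\xi$ with $\beta=\sqrt{\sigma/\varepsilon}$. In Case II we take $c=S$, so that $\xi=0$.

Then $(x,w)$ satisfies (2.1), with weight $\psi_n$, driven by

$$
\tilde B=B-\int_0^\cdot\frac{\mathcal E\xi}{\sqrt{2\varepsilon}}\,ds,\qquad
\tilde B'=B'-\int_0^\cdot\frac{\mathcal Ec}{\sqrt{2\sigma}}\,ds.
$$

When one of the two intensities is zero, the corresponding numerator is zero too, and that shift is omitted. Put

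$$
\mathcal M_t=\int_0^t\mathcal E\Big(\frac{\xi\cdot dB}{\sqrt{2\varepsilon}}+\frac{c\cdot dB'}{\sqrt{2\sigma}}\Big),\qquad
K_t=\langle\mathcal M\rangle_t,\qquad Z_t=e^{\mathcal M_t-K_t/2}.
$$

For fixed $n$ and $N$, the integrands are bounded by a constant times $1+\sup_{s\le T}\|u(s)\|_2$, which has Gaussian tails. Novikov's criterion on short subintervals [19, Corollary 3.5.14] shows that $Z$ is a martingale.

By Girsanov's theorem, under $\mathbf P=Z_T\mathbf Q$ the process $(x,w)$ has the law of the fully interacting system (2.1) with weight $\psi_n$. In particular, it is exchangeable under $\mathbf P$.

**Proposition 4.2 (Cavity estimate).** *For $t\le T$,*

$$
\mathbf E_{\mathbf Q}\Big[\sup_{s\le t}\|\xi(s)\|_2;\,t<\zeta\Big]\lesssim\omega,\qquad
\mathbf E_{\mathbf Q}\Big[\sup_{s\le t}\|\xi(s)\|_1;\,t<\zeta\Big]\lesssim1.\tag{4.7}
$$

*Moreover, for every $\mathcal F_t$-measurable $H$ with $|H|\le1$,*

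$$
\big|\mathbf E_{\mathbf P}H-\mathbf E_{\mathbf Q}[H;\,t<\zeta]\big|\lesssim\eta+\Delta(t).\tag{4.8}
$$

*Proof.* • (Step 1). Before $\zeta$ we have $|S_j|\lesssim N^{-1}\psi(x_1-x_j)$, and hence

$$
\|S\|_2\lesssim\frac1N\sum_{j\ge2}\psi^\sharp(x_1-x_j)+\frac1N\Big(\sum_{j\ge2}\psi^\flat(x_1-x_j)^2\Big)^{1/2}.
$$

Lemma 4.1(i), Lemma 2.2 and Jensen's inequality give

$$
\mathbf E_{\mathbf Q}[\|S(s)\|_2;\,s<\zeta]\lesssim\omega,\qquad\mathbf E_{\mathbf Q}[\|S(s)\|_1;\,s<\zeta]\lesssim1.\tag{4.9}
$$

The matrix $-L$ is symmetric, with nonnegative off-diagonal entries and zero row sums. Its propagator is therefore doubly stochastic, whatever the positions are, and is a contraction for both $\|\cdot\|_1$ and $\|\cdot\|_2$. In Case I it follows that

$$
\|\xi(t)\|_p\le\int_0^te^{-\beta(t-s)}\|S(s)\|_p\,ds,\qquad p=1,2.\tag{4.10}
$$

With (4.9) this proves (4.7). In Case II, (4.7) is trivial.

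• (Step 2). Since $\mathbf E_{\mathbf Q}Z_t=1$,

$$
\mathbf E_{\mathbf Q}|Z_t-1|=2\,\mathbf E_{\mathbf Q}(1-Z_t)_+\le2\,\mathbf E_{\mathbf Q}\big[1\wedge(|\mathcal M_t|+K_t/2)\big].
$$

Stop $\mathcal M$ when $K$ reaches $1$ and apply the Burkholder–Davis–Gundy inequality. This bounds the right side by $C\,\mathbf E_{\mathbf Q}[1\wedge K_t^{1/2}]$. In view of Lemma 4.1(ii), it remains to prove

$$
\mathbf E_{\mathbf Q}\big[1\wedge K_t^{1/2};\,t<\zeta\big]\lesssim\eta.\tag{4.11}
$$

• (Step 3). In Case I, $K_t\lesssim\varepsilon^{-1}\int_0^t\|\xi\|_2^2\,ds$. Young's convolution inequality applied to (4.10) gives

$$
K_t\lesssim\frac{\min(1,1/\beta)}{\varepsilon}\Big(\int_0^t\|S\|_2\,ds\Big)^2
\lesssim\frac1{\sqrt{\varepsilon(\varepsilon+\sigma)}}\Big(\int_0^t\|S\|_2\,ds\Big)^2.
$$

Now (4.11) follows from (4.9).

• (Step 4). In Case II, $K_t\lesssim\sigma^{-1}\int_0^t\|S\|_2^2\,ds$. Let $0<b\le1$, and let $E_b$ be the event that $|x_1-x_j|\le b$ for some $j\ge2$ at some time in $[0,t]$.

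Before $\zeta$, the relative speeds are bounded by a constant $V$. On $E_b\cap\{t<\zeta\}$, therefore, the distance $|x_1-x_j|$ is at most $2b$ either initially or throughout an interval of length $b/V$ in $[0,t]$. Lemma 4.1(i) gives

$$
\mathbf Q(E_b,\ t<\zeta)\lesssim Nb^d+\frac1b\sum_{j\ge2}\int_0^t\mathbf Q(|x_1-x_j|\le2b,\ s<\zeta)\,ds\lesssim Nb^{d-1}.
$$

The same lemma yields

$$
\mathbf E_{\mathbf Q}[K_t;\,E_b^c,\ t<\zeta]\lesssim\frac{J(b)}{N\sigma},\qquad J(b)=1+\int_{b<|x|<1}|x|^{-2\alpha}dx.
$$

So the left side of (4.11) is $\lesssim Nb^{d-1}+(J(b)/(N\sigma))^{1/2}$.

If $\alpha\le d/2$, take $b=N^{-2}$ and use $J(b)\lesssim\log N$. If $\alpha>d/2$, we may assume $\eta\le1$, and we take $b=(N^3\sigma)^{-1/(2\alpha+d-2)}$. Then $Nb^{d-1}=\eta$, so $b\le1$, and $J(b)\lesssim b^{d-2\alpha}$ bounds the second term by $C\eta$. ∎

## 5. Mean-field limit

### 5.1. Locally integrable weights

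We measure the distance between an agent and its characteristic by

$$
\mathcal D_N(T)=\mathbf E^W\Big[1\wedge\sup_{t\le T}\big(|x_1-\bar x_1|+|v_1-\bar v_1|\big)\Big].
$$

**Theorem 5.1 (All integrable weights).** *Let $d\ge2$, let $\psi$ satisfy (H1)–(H2), and let $f_0\in W^{2,\infty}$ be a compactly supported probability density. For almost every path of $W$ and every $T<T^*$, there is a constant $C$ such that the solution of (1.1) satisfies*

$$
\mathcal D_N(T)\le C\Big(\sqrt\varepsilon+\sqrt\sigma+\frac{\omega_N}{(\varepsilon(\varepsilon+\sigma))^{1/4}}\Big)
$$

*whenever $N\ge3$, $0<\varepsilon\le1$ and $0\le\sigma\le(\log N)^{-2}$. In particular, $\mathcal D_N(T)\to0$ if $\varepsilon_N\to0$ and $\varepsilon_N/\omega_N^2\to\infty$.*

**Theorem 5.2 (Velocity noise only).** *Let $d\ge2$, $\varepsilon=0$ and $\psi=|x|^{-\alpha}$ with $1<\alpha<d-\frac12$. Let $f_0$, $W$ and $T$ be as in Theorem 5.1. For $N\ge3$ and $0<\sigma\le(\log N)^{-2}$,*

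$$
\mathcal D_N(T)\le C(\sqrt\sigma+\omega_N+\eta),
$$

*with $\eta$ given by (4.2). In particular, for $\alpha>d/2$ we have $\mathcal D_N(T)\to0$ if $\sigma_NN^{(2d-1-2\alpha)/(d-1)}\to\infty$.*

**Remark 5.3.** (i). For $\psi=|x|^{-\alpha}$ with any $\alpha<d$, the choice $\sigma=0$, $\varepsilon=\omega_N$ gives the rate $\sqrt{\omega_N}$. This is algebraic by (2.3).

(ii). For $d=3$ and $\alpha=2$, it suffices to have $N^{-2/3}\ll\varepsilon_N\ll1$ with no velocity noise, or $N^{-1/2}\ll\sigma_N\le(\log N)^{-2}$ with no position noise.

(iii). The restriction $\alpha>1$ in Theorem 5.2 is used only through Theorem 3.1. For $\alpha\le1$ the same bound holds for the weights $\psi_n$, uniformly in all large $n$.

*Proof of Theorems 5.1 and 5.2.* We use the setting of Section 4. Put $\Theta(t)=\eta+\Delta(t)$ and

$$
Y(t,x)=\frac1N\sum_{j=1}^Nk_x(x_j,w_j)-G(t,x),\qquad p(t)=\mathbf E_{\mathbf P}\int_\Lambda|Y(t,x)|\,dx.
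$$

• (Step 1). We express the error of the whole field through one agent. Let $\gamma(y)=y/\sqrt{\omega^2+|y|^2}$. Then $|\gamma|\le1$, $\gamma$ is $1/\omega$-Lipschitz, and $|y|\le\gamma(y)\cdot y+\omega$. Since $\gamma(Y)$ is symmetric in the agents, exchangeability under $\mathbf P$ gives

$$
p(t)\le|\Lambda|\,\omega+\mathbf E_{\mathbf P}H,\qquad H=\int_\Lambda\gamma(Y)\cdot\big(k_x(x_1,w_1)-G\big)dx.\tag{5.1}
$$

By (2.4), $|H|\lesssim1$. Thus (4.8) yields

$$
\mathbf E_{\mathbf P}H\le\mathbf E_{\mathbf Q}[H;\,t<\zeta]+C\Theta(t).\tag{5.2}
$$

• (Step 2). We compare $H$ with

$$
H^\circ=\int_\Lambda\gamma(Y^\circ)\cdot\big(k_x(x_1,u_1)-G\big)dx.
$$

Replacing $w_1$ by $u_1$ in the second factor of $H$ costs at most $C|\xi_1|$. For the first factor, the positions are the same in both systems and $\pi$ is $1$-Lipschitz, so

$$
|Y-Y^\circ|(x)\le\frac CN\psi(x-x_1)+\frac1N\sum_{j\ge2}|\xi_j|\,\psi(x-x_j).\tag{5.3}
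$$

Also $|k_x(x_1,u_1)-G|\lesssim1+\psi^\flat(x-x_1)+\psi^\sharp(x-x_1)$. On the part with $\psi^\sharp$ we use $|\gamma|\le1$ and (2.4). On the rest we use the Lipschitz bound for $\gamma$, together with (5.3) and (2.5). This gives

$$
|H-H^\circ|\lesssim|\xi_1|+\omega+\frac1\omega\cdot\frac{1+\|\xi\|_1}{N}\cdot N\omega^2\lesssim\|\xi\|_2+\omega(1+\|\xi\|_1).
$$

By (4.7),

$$
\mathbf E_{\mathbf Q}[|H-H^\circ|;\,t<\zeta]\lesssim\omega.\tag{5.4}
$$

The function

$$
\varphi(y,w)=\int_\Lambda\gamma(Y^\circ(t,x))\cdot k_x(y,w)\,dx
$$

is $\mathcal G$-measurable and bounded by a constant, and $H^\circ=\varphi(x_1,u_1)-\int\varphi g_t$. Lemma 4.1(ii)–(iii) gives $|\mathbf E_{\mathbf Q}[H^\circ;\,t<\zeta]|\lesssim\Delta(t)$. Combining this with (5.1), (5.2) and (5.4), we obtain

$$
p(t)\lesssim\Theta(t).\tag{5.5}
$$

• (Step 3). We close the estimate. By (5.3), (2.4) and (4.7),

$$
\mathbf E_{\mathbf Q}\Big[\int_\Lambda|Y-Y^\circ|\,dx;\ t<\zeta\Big]\lesssim\frac1N.
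$$

Use Lemma 4.1(ii), and apply (4.8) to the bounded variable $\int_\Lambda|Y|\,dx$. This gives $q(t)\lesssim p(t)+\Theta(t)$. With (5.5) we get

$$
q(t)\lesssim\varepsilon+\sigma+\omega+\eta+\int_0^tq(s)\,ds.
$$

Gronwall's lemma now yields

$$
\sup_{t\le T}\big(p(t)+q(t)\big)+\Theta(T)\lesssim\varepsilon+\sigma+\omega+\eta.\tag{5.6}
$$

• (Step 4). We pass from fields to trajectories. On $\{T<\zeta\}$, both $(x_1,u_1)$ and $(\bar x_1,\bar w_1)$ stay in $\Lambda\times\{|u|\le R+2\}$, where $F[g]$ is Lipschitz. Hence, on this event,

$$
\begin{aligned}
\sup_{t\le T}\big(|x_1-\bar x_1|+|u_1-\bar w_1|\big)\lesssim{}&\sqrt\varepsilon\,\sup_{t\le T}|B_1|+\sqrt\sigma\,\sup_{t\le T}\Big|\int_0^t\mathcal E^{-1}dB_1'\Big|\\
&+\int_0^T\big(|a^\circ-a|+|m^\circ-m|\big)(s,x_1(s))\,ds.
\end{aligned}
$$

By Lemma 4.1(i) and (4.4), the last term has $\mathbf Q$-expectation $\lesssim\Delta(T)$ on $\{T<\zeta\}$. By (4.7), replacing $u_1$ by $w_1$ costs $\lesssim\omega$. Applying (4.8) and (5.6), we find

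$$
\mathbf E_{\mathbf P}\Big[1\wedge\sup_{t\le T}\big(|x_1-\bar x_1|+|w_1-\bar w_1|\big)\Big]\lesssim\sqrt\varepsilon+\sqrt\sigma+\omega+\eta.
$$

The constant does not depend on $n$. The solutions with weights $\psi_n$ and $\psi$ agree up to $\tau_n$, and $\tau_n\to\infty$ by Theorem 3.1. So the bound passes to the uncut system as $n\to\infty$. Finally, $v_1-\bar v_1=\mathcal E(w_1-\bar w_1)$, and $\omega\lesssim\eta$ in Case I. Both theorems follow. ∎

**Corollary 5.4 (Propagation of chaos).** *Suppose the right side in Theorem 5.1 or 5.2 tends to zero. Then, given $W$, the trajectories of any fixed number of agents converge in law to independent characteristics of (1.2). The empirical measure $\mu_N(t)=\frac1N\sum_i\delta_{(x_i(t),v_i(t))}$ satisfies*

$$
\mathbf E^W\sup_{t\le T}d_{BL}\big(\mu_N(t),f_t\big)\to0,
$$

*where $d_{BL}$ is the bounded Lipschitz distance.*

*Proof.* The first claim follows from exchangeability. For the second, the characteristic flow is Lipschitz on $\operatorname{supp}f_0$, uniformly on $[0,T]$. The left side is therefore at most $C\mathcal D_N(T)+C\,\mathbf E\,d_{BL}(\mu_N(0),f_0)$, and the last term tends to zero by the law of large numbers. ∎

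### 5.2. Non-integrable weights

The obstruction for $\alpha\ge d$ is the dissipation mechanism of [11]. We check that individual noise does not remove it.

**Proposition 5.5 (Sharpness).** *Let $\psi=|x|^{-\alpha}$ with $\alpha\ge d$, let $\varepsilon_N\ge0$ be arbitrary, and let $\sigma_N\ge0$ be bounded. Given $W$, suppose that for almost every $t\le T$ the measure $\mu_N(t)$ converges weakly in probability to a nonrandom probability measure $\mu(t)$. Then for almost every $t\le T$, $\mu(t)$ does not have a continuous density on $\mathbb R^{2d}$.*

*Proof.* The particle system is globally defined by Theorem 3.1. Itô's formula for $N^{-1}\|w\|_2^2$ gives

$$
\mathbf E^W\int_0^T\frac1{N^2}\sum_{i\ne j}\psi(x_i-x_j)|w_i-w_j|^2dt\le R^2+2d\sigma_N\int_0^T\mathcal E^{-2}dt.
$$

Replace the summand by bounded continuous minorants, let $N\to\infty$ using Fatou's lemma, and then increase the minorants. For almost every $t$, this gives

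$$
\iint_{x\ne y}|x-y|^{-\alpha}|v-v'|^2\,\mu(t,dx\,dv)\,\mu(t,dy\,dv')<\infty.
$$

A continuous probability density is bounded below by a positive constant on some product of balls. For such a density the integral is infinite, because $\alpha\ge d$. ∎

## 6. Conclusions and discussion

With vanishing noise on the positions, local integrability is the exact threshold for a kinetic mean-field limit in the power-law C-S model. The limit holds with or without the common multiplicative noise, on the whole lifespan of the regular solution. The structural fact behind the proof is that alignment is a linear contraction of the velocities once the positions are given, however tightly the agents cluster.

Three problems are not solved here. The first is to remove the individual noise altogether for all $\frac d2\le\alpha<d$. The second is the range $d-\frac12\le\alpha<d$ with velocity noise only. There the Girsanov cost of the closest encounter, at distance of order $N^{-1/(d-1)}$, is no longer small, so our argument stops. The third is to describe the limit after $T^*$ when this time is finite.
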